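# Vertex Operators in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula is proved which gives free fermion fields, in any dimension $d\ge3$, as limits of exponentials of the abelian fermion number current. The current is coupled to a smooth gauge field confined to a thin string, and a fermion field appears wherever a level of the transverse Dirac operator crosses zero. All Green functions are obtained, with their Fermi signs and without auxiliary fermionic operators, and the fermions may be massive. The gauge field is real in even dimensions. We show that it cannot be real in odd dimensions, and that the string cannot be removed.

## 1. Introduction

In two dimensions a fermion is an exponential of its own current. This fact underlies bosonization and the vertex operator representations of current algebras [1]. In this note we prove a formula of the same kind in every higher dimension. The proofs concern free fermions, and the remarks about interacting theories in Section 3 are conjectural.

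Banks [2] proposed such a formula for Weyl fermions in $2K$ dimensions. He coupled the current to a singular abelian instanton made of $K$ intersecting sheets of flux. His vertex operator also contains extra fermionic operators $c_n$, whose correlator is prescribed, and his check was a formal computation of the two point function. Such singular fields are delicate: recent work finds that turning on a full unit of flux leaves chiral fermions on the sheet [3].

The closest rigorous result we know is due to Ruijsenaars [4]. In even dimensions he showed that Fock space quadratic forms attached to certain chiral gauge transformations converge to the Dirac field. Above two dimensions these transformations are nonabelian, and convergence of forms does not by itself control products. The question whether currents determine the fields goes back at least to [5]. Other kinds of higher dimensional bosonization use Fermi surfaces, dual gauge fields or lattices [6].

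Our starting point is the two dimensional formula for a pair of fields,

$$\psi(y)\bar\psi(x)=\frac1{y-x}:\!e^{\int_x^y j}\!:\ . \tag{1.1}$$

The current is Gaussian, so normal ordering just divides the exponential by its expectation value. The exponent is a coupling to a gauge field supported on a curve. In this form (1.1) makes sense in any dimension. We will construct smooth abelian gauge fields $A_\delta$, supported within a distance $O(\delta)$ of a segment through $x$ and $y$, for which

$$\lim_{\delta\to0}\frac{e^{i\int A_\delta\cdot J}}{\langle e^{i\int A_\delta\cdot J}\rangle}
=\frac{v^\dagger\psi(y)\,\bar\psi(x)u}{\langle v^\dagger\psi(y)\,\bar\psi(x)u\rangle}. \tag{1.2}$$

The spinors $u,v$ are determined by the cross section of the gauge field. The limit holds in Green functions with any number of these operators.

The mechanism is level crossing, familiar from instanton physics [7]. Regard the direction of the string as time. At $y$ a level bound to the string dives below zero and captures a fermion, and at $x$ it rises and releases it. No anomaly is needed, so odd dimensions and massive fermions are included. The proof borrows two known devices: shrinking a potential with a threshold state to produce a point interaction [8], and bordering a nearly singular operator to isolate its small eigenvalue [9].

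## 2. $d$ Dimensional Vertex Operators

Write $d=n+1$ with $n\ge2$, and use Euclidean coordinates $(\tau,z)$, $z\in\mathbb R^n$. Let $\alpha_1,\dots,\alpha_n$ be hermitian Dirac matrices of size $N=2^k$, $k=\lfloor n/2\rfloor$. Put

$$h=-i\alpha\cdot\nabla,\qquad D=\sigma^\mu\partial_\mu=\partial_\tau+h,\qquad J^\mu=\bar\psi\sigma^\mu\psi .$$

The action $\int\bar\psi D\psi$ describes a Weyl fermion for even $d$ and a Dirac fermion for odd $d$. The propagator $\langle\psi\bar\psi\rangle$ is

$$S(\tau,z)=\frac{\tau+i\alpha\cdot z}{\mathrm{vol}(\mathbb S^n)\,(\tau^2+z^2)^{d/2}} .$$

For a smooth gauge field of compact support let $V=-i\sigma\cdot A$. If $1+VS$ is invertible on the support of $V$, Gaussian integration gives

$$E[A]\equiv\frac{e^{i\int A\cdot J}}{\langle e^{i\int A\cdot J}\rangle}=\ :\!e^{-\int\bar\psi T\psi}\!:\ ,\qquad T=(1+VS)^{-1}V . \tag{2.1}$$

The colons now forbid fermion contractions within the operator. The divergent loops, and the anomaly with them, cancel in the ratio. For gauge fields with disjoint supports,

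$$\Big\langle\prod_i E[A_i]\Big\rangle=\det(1+\mathcal K),\qquad \mathcal K_{ij}=(1-\delta_{ij})\,T_iS . \tag{2.2}$$

To obtain this, write $1+\sum_iV_iS$ in blocks labelled by the supports and divide by the diagonal blocks. The propagator is smooth between different supports, so (2.2) is an ordinary Fredholm determinant and needs no regulator.

Our gauge fields have the form

$$A_\delta(\tau,z)=\delta^{-1}(-ia_0,\,a)(\tau,z/\delta), \tag{2.3}$$

where $a_0$ and $a=(a_1,\dots,a_n)$ are real, smooth and supported in $I\times B$, an interval times a ball. Then $V=\delta^{-1}W(\tau,z/\delta)$, and $W=-a_0-\alpha\cdot a$ is hermitian. The gauge field is real when the electrostatic potential $a_0$ vanishes.

By a zero mode of $h+W(\tau)$ we mean a nonzero solution which vanishes at infinity. We call (2.3) a *string* from $y=(\tau_y,0)$ to $x=(\tau_x,0)$ if the following conditions hold.

1. There are zero modes only at $\tau_y$ and $\tau_x$, and they are unique up to scale. We call them $\chi_y,\chi_x$ and put $\rho_j=W(\tau_j)\chi_j$ for $j=x,y$.
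2. The slopes $\mu_j=\langle\chi_j,\partial_\tau W(\tau_j)\chi_j\rangle$ satisfy $\mu_y<0<\mu_x$.
3. The spinors $u=\int\rho_x\,d^nz$ and $v=\int\rho_y\,d^nz$ satisfy $v^\dagger u\neq0$.

Since $S(y-x)$ is a multiple of the identity, $\mathcal S=v^\dagger S(y-x)u$ is then nonzero. The vertex operator is

$$\mathcal V_\delta=\mathcal S\,E[A_\delta], \tag{2.4}$$

with $\mathcal S$ playing the part of $1/(y-x)$ in (1.1). Strings in other positions are obtained by Euclidean motions, under which $A$ transforms as a vector and $u,v$ as spinors.

**Theorem.** *Let $d\ge3$. For every string,*

$$\lim_{\delta\to0}\mathcal V_\delta=v^\dagger\psi(y)\,\bar\psi(x)u \tag{2.5}$$

*in every Green function containing disjoint strings and any local operators off the strings. Between any two points there are $N^2$ strings whose matrices $uv^\dagger$ form a basis, so all components $\psi_\alpha(y)\bar\psi_\beta(x)$ are obtained. For even $d$ these strings can be taken real.*

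We first construct the strings, and then take the limit.

### 2.1 The Cross Section

Let

$$\Omega=\frac2{1+z^2},\qquad \chi_\pm=\frac{1\pm iZ}{(1+z^2)^{n/2}},\qquad Z=\alpha\cdot z .$$

We use one standard fact [10]. By stereographic projection, $\Omega^{-1}h$ on $L^2(\Omega\,d^nz)$ is the Dirac operator of the unit sphere. Its eigenvalues are $\pm\frac n2,\pm(\frac n2+1),\dots$, and the eigenspaces for $\pm\frac n2$ are $\chi_\pm\mathbb C^N$.

For the moment we allow any smooth hermitian $W(z)$ with $|W|\le C\Omega$. Let $\mathcal B$ be the Banach space of continuous spinors with $(1+z^2)^{(n-1)/2}f$ bounded. These correspond to bounded spinors on the sphere. The kernel of $h^{-1}$ is $O(|z-z'|^{1-n})$. Splitting the integral at $|z-z'|=\frac12(1+|z|)$ shows that $h^{-1}W$ is bounded on $\mathcal B$, with norm $O(1/L)$ if $W$ vanishes for $|z|<L$. It is compact when $W$ has compact support, and therefore always.

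The zero modes of $h+tW$ are the eigenvectors of $h^{-1}W$ with eigenvalue $-1/t$. This operator is symmetric for the form $\langle f,Wf'\rangle$. If the form is definite on an eigenspace, the eigenvalue is therefore real and has no Jordan block, and ordinary perturbation theory [11] applies to it.

Let $\zeta$ be the unit spinor, unique up to phase, with $i\alpha_{2j-1}\alpha_{2j}\zeta=\zeta$ for $j=1,\dots,k$.

*Even $d$.* We use the field of Loss and Yau and of Dunne and Min, in the form studied by Frank and Loss [12]. Choose $e_0=\pm(0,\dots,0,1)$ so that $\alpha_0\equiv\alpha\cdot e_0$ fixes $\zeta$. Let $\Sigma z=(z_2,-z_1,z_4,-z_3,\dots,0)$. Then $\zeta$ is characterized by

$$(\alpha\cdot\Sigma b)\,\zeta=i(\alpha\cdot b)\,\zeta\qquad\text{for all }b\perp e_0 . \tag{2.6}$$

Take $W=-\Omega\,\alpha\cdot e$, where $e$ is the unit vector field

$$e(z)=\frac{(1-z^2)e_0+2(e_0\cdot z)z+2\Sigma z}{1+z^2}. \tag{2.7}$$

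If $b$ is the part of $z$ orthogonal to $e_0$, then

$$(1+z^2)\,\alpha\cdot e=(1+iZ)\alpha_0(1-iZ)+2\big[\alpha\cdot\Sigma b-i(\alpha\cdot b)\alpha_0\big].$$

The bracket anticommutes with $Z$ and annihilates $\zeta$. Hence $(\alpha\cdot e)\chi_+\zeta=\chi_+\zeta$. So $\chi=\chi_+\zeta$ is a zero mode of $h+tW$ at $t=n/2$, and $\langle\chi,W\chi\rangle<0$.

Any zero mode obeys $\|\Omega^{-1}hf\|=t\|f\|$ in $L^2(\Omega)$, so there is none for $0\le t<n/2$. At $t=n/2$ it must have the form $\chi_+\zeta_1+\chi_-\zeta_2$. With $\zeta_\pm=\zeta_1\pm\zeta_2$ the equation reads

$$(\alpha\cdot e)(\zeta_++iZ\zeta_-)=\zeta_-+iZ\zeta_+ .$$

At $z=0$ this gives $\zeta_-=\alpha_0\zeta_+$, and the terms linear in $z$ then give (2.6) for $\zeta_+$. Thus the zero mode is unique. The spectrum is discrete, so for some $t_+>n/2$ there is no other zero mode with $0\le t\le t_+$. Rotating $W$ gives a family $W_U$, $U\in G=\mathrm{Spin}(n)$, with zero modes $\chi_+U\zeta$.

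*Odd $d$.* The matrices $\alpha_i$ and $i\alpha_i\alpha_j$ $(i\ne j)$ are the generators of $G=\mathrm{Spin}(d)$. Let $X$ be a real combination of them. There is a compactly supported real field $a_X$, linear in $X$, with $\int\chi_+^\dagger(\alpha\cdot a_X)\chi_+=X$. Indeed, for a constant vector $w$ and an antisymmetric matrix $K$, the angular average of $(1-iZ)\,\alpha\cdot(w+Kz)\,(1+iZ)$ is

$$\Big(1-z^2+\frac{2z^2}n\Big)\alpha\cdot w+\frac{2z^2}{n}\,iK_{ij}\alpha_i\alpha_j ,$$

so it suffices to multiply a suitable $w+Kz$ by a radial bump supported in $|z|<1$.

Take $X=U\big(\sum_ji\alpha_{2j-1}\alpha_{2j}\big)U^{-1}$ with $U\in G$. Its largest eigenvalue $k$ is simple, with eigenvector $U\zeta$, and the next is $k-2$. Put

$$W_U=-\tfrac n2\Omega-\epsilon\,\alpha\cdot a_X , \tag{2.8}$$

which is negative definite for small $\epsilon>0$. At $\epsilon=0$ the first zero modes of $h+tW_U$ are $\chi_+\mathbb C^N$, at $t=1$. Degenerate perturbation theory moves them to $t=1-c\epsilon\xi+o(\epsilon)$, where $c>0$ and $\xi$ runs over the eigenvalues of $X$. This is uniform in $U$. For small $\epsilon$ exactly one of them lies in $0\le t\le t_+\equiv1-c\epsilon(k-1)$, and its wave function is close to $\chi_+U\zeta$ in $\mathcal B$.

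*Assembling the string.* In both cases, cut $W_U$ off smoothly at a large radius $L$. By the $O(1/L)$ bound there is still exactly one zero mode in $0\le t\le t_+$. It lies strictly below $t_+$ and has $\langle\chi,W_U\chi\rangle<0$. Since $\int\Omega\chi_+$ is a positive multiple of the identity, $\int W_U\chi$ is as close as we like to a nonzero multiple of $U\zeta$.

Now set $W(\tau)=t(\tau)W_{U(\tau)}$. First raise $t$ from $0$ to $t_+$ at fixed $U=U_y$, passing the zero mode at $\tau_y$ with $t'>0$. Then move $U$ to $U_x$ at fixed $t=t_+$. Finally lower $t$ to zero, passing the zero mode at $\tau_x$ with $t'<0$. Conditions 1 and 2 hold.

The group $G$ is connected and acts irreducibly. So the matrices $U_x\zeta(U_y\zeta)^\dagger$ span all $N\times N$ matrices, and by analyticity the pairs with $(U_y\zeta)^\dagger U_x\zeta\ne0$ are dense. Choose a basis among these pairs. Linear independence and condition 3 persist for small $\epsilon$ and large $L$. This proves the existence statements of the theorem.

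### 2.2 The Thin String Limit

We show that for every string, $T$ exists for small $\delta$ and

$$\langle F,TF'\rangle=\frac{F(x)^\dagger u\;v^\dagger F'(y)}{\mathcal S}+o(1)\,\|F\|_{C^1}\|F'\|_{C^1} \tag{2.9}$$

for all spinor test functions $F,F'$. Constants $C$ will be independent of $\delta$.

Let $\mathcal H=L^2(B,\mathbb C^N)$. Unmarked norms are those of $\mathcal H$ or of $L^2(\mathbb R,\mathcal H)$, and $\chi_j$ is now restricted to $B$. Let $\kappa(s)$ be the operator on $\mathcal H$ with kernel $S(s,z-z')$. It is the restriction of $\pm e^{-|s||h|}$ times a spectral projection of $h$. This and the decay of $S$ give

$$\|\kappa(s)\|\le C(1+|s|)^{-n}.$$

Its Fourier transform $r(\omega)=\int\kappa(s)e^{-i\omega s}ds$ is the restriction of $(i\omega+h)^{-1}$ to $B$. It is compact, tends to zero as $|\omega|\to\infty$, and obeys $r(\omega)^\dagger=r(-\omega)$ and $r(0)\rho_j=-\chi_j$. Rescaling $z$ gives

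$$\langle F,TF'\rangle=\delta^{n-1}\langle F,M^{-1}WF'\rangle,\qquad M=1+WR,\qquad R=r(\hat\omega),\qquad\hat\omega=-i\delta\partial_\tau . \tag{2.10}$$

On the right, $F$ and $F'$ are evaluated at $(\tau,\delta z)$. The operator $WR$ is compact, and $R$ has kernel $\delta^{n-1}S(\tau-\tau',\delta(z-z'))$.

**Step 1. The symbol.** For $|\omega|\le1$ let $\nu(\omega)=|\omega|$ if $n\ge3$, and $\nu(\omega)=|\omega|(1-\ln|\omega|)$ if $n=2$. For $|\omega|>1$ let $\nu=1$. This function is increasing and concave in $|\omega|$. Hence it is subadditive and $\nu(\xi\omega)\le(1+|\xi|)\nu(\omega)$. Also $\nu(\xi\omega)/\nu(\omega)\to|\xi|$ as $\omega\to0$. The bound on $\kappa$ gives

$$\int\|\kappa(s)\|\min(1,|\omega s|)\,ds\le C\nu(\omega),\qquad\|r(\omega)-r(\omega')\|\le C\nu(\omega-\omega'). \tag{2.11}$$

Near $\omega=0$,

$$r(\omega)=r(0)-i\,\mathrm{sgn}(\omega)\,\nu(\omega)\,\Gamma+o(\nu(\omega)). \tag{2.12}$$

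For $n\ge3$ this follows by dominated convergence, and $\Gamma=\int s\,\kappa(s)\,ds$ is a positive multiple of the Coulomb kernel $|z-z'|^{2-n}$. For $n=2$ the kernel of $\kappa(s)$ is $\mathrm{sgn}(s)/4\pi s^2+O(|s|^{-3})$, and $\Gamma$ has the constant kernel $1/2\pi$. In both cases $\gamma_j\equiv\langle\rho_j,\Gamma\rho_j\rangle>0$. For $n=2$ this uses $u,v\neq0$.

Let $m(\tau,\omega)=1+W(\tau)r(\omega)$ and $\Delta(\tau)=\min(1,|\tau-\tau_x|,|\tau-\tau_y|)$. We claim that for all $f\in\mathcal H$,

$$\big(\Delta(\tau)+\nu(\omega)\big)\|f\|\le C\|m(\tau,\omega)f\|. \tag{2.13}$$

A null vector of $m$ with $\omega\neq0$ would give the self adjoint operator $h+W(\tau)$ the eigenvalue $-i\omega$. So by condition 1, $m$ is invertible except at the two points $(\tau_j,0)$. It tends to $1$ at infinity, and we need only check (2.13) near these points.

At $(\tau_j,0)$ the kernel of $m$ is spanned by $\rho_j$ and that of $m^\dagger$ by $\chi_j$. With $\varepsilon=|\tau-\tau_j|+\nu(\omega)$, equation (2.12) gives

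$$\langle\chi_j,m\rho_j\rangle=-\mu_j(\tau-\tau_j)-i\gamma_j\,\mathrm{sgn}(\omega)\nu(\omega)+o(\varepsilon),$$

whose modulus is at least $\varepsilon/C$. Write $f=c\rho_j+f_\perp$. Since $m-m(\tau_j,0)=O(\varepsilon)$, we have $\|f_\perp\|\le C\|mf\|+C\varepsilon\|f\|$. Pairing $mf$ with $\chi_j$ gives $\varepsilon|c|\le C\|mf\|+C\varepsilon\|f_\perp\|$. Together these give $\varepsilon\|f\|\le C\|mf\|+C\varepsilon^2\|f\|$, which proves (2.13). It also holds for $m^\dagger$, whose inverse has the same norm.

**Step 2. The basic inequality.** Define $\ell$ by $\ell=\nu(\delta/\ell)$. For $n\ge3$ this is $\sqrt\delta$, and for $n=2$ it is larger by a logarithmic factor. In all cases $\ell$, $\delta/\ell$ and $\nu(\delta)/\ell$ tend to zero. We claim that

$$\|\Delta g\|+\|\nu(\hat\omega)g\|\le C\big(\|Mg\|+\ell\|g\|\big). \tag{2.14}$$

Take a smooth bump $\eta\ge0$ with $\int\eta^2=1$, and put $\eta_a(\tau)=\ell^{-1/2}\eta((\tau-a)/\ell)$. For a family $g_a$ write $\|g_a\|_*^2=\int\|g_a\|^2da$, so that $\|\eta_ag\|_*=\|g\|$.

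Let $\Phi$ be either $r$ or $\nu$. In Fourier space the integral over $a$ removes the cross terms. So (2.11) and the subadditivity of $\nu$ give

$$\|[\Phi(\hat\omega),\eta_a]g\|_*^2\le C\|g\|^2\int\nu(\delta\xi/\ell)^2\,|\hat\eta(\xi)|^2\,d\xi\le C\ell^2\|g\|^2 .$$

Replacing $W(\tau)$ or $\Delta(\tau)$ by its value at $a$, on the support of $\eta_a$, also costs $O(\ell)$. By Plancherel's theorem, (2.13) applies to $m(a,\hat\omega)\eta_ag$ for each $a$. Hence

$$\|\Delta g\|+\|\nu(\hat\omega)g\|\le C\|m(a,\hat\omega)\eta_ag\|_*+C\ell\|g\|\le C\|\eta_aMg\|_*+C\ell\|g\|,$$

which is (2.14). The same proof works for $M^\dagger$.

**Step 3. The neighborhood of a crossing.** Suppose that $\delta\to0$ with $\|g\|\le C$ and $\|Mg\|\le C\ell$. Put $g_j(s)=\ell^{1/2}g(\tau_j+\ell s)$. We draw three consequences from (2.14).

First, the norm of $g$ outside the two windows $|\tau-\tau_j|<\Lambda\ell$ is at most $C/\Lambda$. Second, the part of $g_j$ with frequencies above $\Lambda$ has norm at most $C\ell/\nu(\Lambda\delta/\ell)$, which tends to $C/\Lambda$. Third,

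$$m(\tau_j,0)g=Mg-\big(W-W(\tau_j)\big)Rg-W(\tau_j)\big(R-r(0)\big)g$$

is $O(\ell)$ in the $j$th window, so the part of $g_j$ orthogonal to $\rho_j$ tends to zero there.

Bounded sets of band limited scalar functions are locally precompact. So along a subsequence,

$$g_j\to f_j(s)\rho_j\quad\text{in }L^2_{\rm loc},\qquad\|g\|^2\to\sum_j\|f_j\rho_j\|^2 . \tag{2.15}$$

For a test function $\theta(s)$ we have

$$M^\dagger(\theta\chi_j)=R^\dagger\big(W-W(\tau_j)\big)\theta\chi_j+\big(R^\dagger-r(0)\big)\theta\rho_j .$$

By (2.12) and dominated convergence, $\ell^{-1}$ times this tends to $s\theta\,r(0)\,\partial_\tau W(\tau_j)\chi_j+\theta'\,\Gamma\rho_j$ in $L^2(ds)$. Pairing with $g_j$ gives, as distributions,

$$\gamma_jf_j'+\mu_jsf_j=-\lim\ \ell^{-1/2}\langle\chi_j,(Mg)(\tau_j+\ell s)\rangle . \tag{2.16}$$

For $M^\dagger$ the same argument exchanges $\rho_j$ with $\chi_j$ and reverses the sign of $\gamma_j$.

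**Step 4. Approximate zero modes.** Let $b_x=\eta_{\tau_x}\rho_x$ and $b_y=\eta_{\tau_y}\chi_y$. Consider the bordered operator

$$\mathcal M(g,c)=\big(\ell^{-1}Mg+c\,b_y,\ \langle b_x,g\rangle\big)$$

on $L^2(\mathbb R,\mathcal H)\oplus\mathbb C$. It has index zero. We claim that $\|\mathcal M^{-1}\|\le C$ for small $\delta$.

Otherwise there are unit vectors with $\mathcal M(g,c)\to0$ and $c\to c_0$ along a sequence $\delta\to0$. By (2.16),

$$\gamma_xf_x'+\mu_xsf_x=0,\qquad\gamma_yf_y'+\mu_ysf_y=c_0\|\chi_y\|^2\eta . \tag{2.17}$$

Integrating the second equation against the decaying Gaussian $e^{\mu_ys^2/2\gamma_y}$ gives $c_0=0$. Then $f_y=0$, because the homogeneous solution grows. The first equation makes $f_x$ a multiple of $e^{-\mu_xs^2/2\gamma_x}$, and $\langle b_x,g\rangle\to0$ makes the multiple zero. By (2.15), $(g,c)\to0$, a contradiction.

Applying $\mathcal M^{-1}$ and its adjoint to $(0,1)$, we obtain bounded vectors $\phi,\tilde\phi$ and a number $\lambda=O(\ell)$ with

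$$M\phi=\lambda b_y,\qquad\langle b_x,\phi\rangle=1,\qquad M^\dagger\tilde\phi=\bar\lambda b_x,\qquad\langle b_y,\tilde\phi\rangle=1 . \tag{2.18}$$

Equations (2.17) apply to $\phi$. They give $f_y=0$, while $f_x$ is now a fixed positive Gaussian. The limit is unique, so no subsequence is needed.

Write $\|\cdot\|_1$ for the norm of $L^1(\mathbb R,\mathcal H)$. The function $\phi=\lambda b_y-WR\phi$ is supported in $I$, and $\|\Delta\phi\|\le C\ell$. By the Schwarz inequality its $L^1$ norm outside the windows is at most $C(\ell/\Lambda)^{1/2}$. The same reasoning applies to $W\tilde\phi$, with $x$ and $y$ exchanged. Therefore

$$\|\phi\|_1+\|W\tilde\phi\|_1\le C\ell^{1/2},\qquad\ell^{-1/2}\!\int\!\phi\,d\tau\,d^nz\to k_xu,\qquad\ell^{-1/2}\!\int\! W\tilde\phi\,d\tau\,d^nz\to k_yv, \tag{2.19}$$

where $k_x,k_y>0$ are the integrals of the Gaussians. Outside any fixed neighborhood of $\tau_x$ the $L^1$ norm of $\phi$ is $o(\ell^{1/2})$, and likewise for $W\tilde\phi$ and $\tau_y$.

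**Step 5. The small eigenvalue.** We first show that these functions are very small in the middle of the string. Let $\theta_1,\theta_2$ be smooth cutoffs supported strictly between $\tau_y$ and $\tau_x$, with $\theta_2=1$ near the support of $\theta_1$. There $\Delta$ is bounded below and $M\phi=0$, so (2.14) gives

$$\|\theta_1\phi\|\le C\|M\theta_1\phi\|\le C\|[R,\theta_1]\theta_2\phi\|+C\|\theta_1R(1-\theta_2)\phi\|
\le C\nu(\delta)\|\theta_2\phi\|+C\delta^{n-1}\|\phi\|_1 .$$

The last step uses (2.11) and the kernel of $R$. Iterating $n+1$ times with nested cutoffs, and doing the same for $\tilde\phi$, we find

$$\|\theta_1\phi\|+\|\theta_1\tilde\phi\|\le C\delta^{n-1}\ell^{1/2}. \tag{2.20}$$

Cut the $\tau$ axis midway between the crossings, and let $\Theta$ be the characteristic function of the half containing $\tau_y$. Since $\Theta b_y=b_y$ and $\Theta b_x=0$, equations (2.18) give the exact formula

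$$\lambda=\langle\tilde\phi,[\Theta,M]\phi\rangle=\langle W\tilde\phi,[\Theta,R]\phi\rangle .$$

This is a double integral over points on opposite sides of the cut. By (2.20), pairs with both points in a fixed small interval around the cut contribute $O(\delta^{2n-2}\ell)$. All other pairs are separated by at least a fixed distance. For them the kernel of $R$ is $\delta^{n-1}[S(\tau-\tau',0)+O(\delta)]$, with $S$ bounded and continuous. The concentration proved in Step 4 now gives

$$\lambda=\delta^{n-1}\ell\,\big(k_xk_y\,\mathcal S+o(1)\big). \tag{2.21}$$

In particular $\lambda\neq0$. To leading order, the two ends communicate only by free propagation.

**Step 6. Inversion.** Given $w$, Step 4 provides $g_0$ and $c$ with $Mg_0+c\,b_y=w$, $\langle b_x,g_0\rangle=0$ and $\|g_0\|\le C\|w\|/\ell$. Pairing with $\tilde\phi$ gives $c=\langle\tilde\phi,w\rangle$. Thus $M$ is onto, hence invertible, and

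$$M^{-1}w=g_0+\lambda^{-1}\phi\,\langle\tilde\phi,w\rangle .$$

Insert this in (2.10) with $w=WF'$. The first term contributes $O(\delta^{n-1}/\ell)$, which tends to zero. In the second term use (2.19) and (2.21). The factors of $\delta$, $\ell$, $k_x$ and $k_y$ cancel, leaving (2.9).

### 2.3 Green Functions

Take $m$ disjoint strings. By (2.9) and the Sobolev inequality, each $T_i$ converges in norm as a map $H^p\to H^{-p}$, for $p>d/2+1$. In (2.2) we may multiply $S$ by cutoffs around the two strings that it joins. It then has a smooth kernel of compact support, and so is trace class from $H^{-p}$ to $H^p$. Hence $\mathcal K$ converges in trace norm, and the determinant converges [13].

The limiting $T_i$ have rank one. With $\mathcal S_{ij}=v_i^\dagger S(y_i-x_j)u_j$, the limit of (2.2) is $\det(\mathcal S_{ij}/\mathcal S_{ii})$. Therefore

$$\lim_{\delta\to0}\Big\langle\prod_{i=1}^m\mathcal V_{i,\delta}\Big\rangle=\det\big[v_i^\dagger S(y_i-x_j)u_j\big]=\Big\langle\prod_{i=1}^m v_i^\dagger\psi(y_i)\,\bar\psi(x_i)u_i\Big\rangle . \tag{2.22}$$

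For $m=1$ this is only our normalization. For $m\ge2$ it contains all the exchange terms, with their Fermi signs.

To include local operators off the strings, add one more factor $:\!e^{-\int\bar\psi T_0\psi}\!:$, where $T_0$ is a finite rank combination of delta functions and their derivatives. Taking $p$ large, the argument is unchanged. The determinant is a polynomial of bounded degree in the coefficients of $T_0$, and it generates all neutral Wick monomials. Charged monomials give zero on both sides of (2.5). So in every Green function,

$$\mathcal V_\delta\ \to\ \mathcal S:\!\exp\!\Big(-\frac{\bar\psi(x)u\;v^\dagger\psi(y)}{\mathcal S}\Big)\!:\ =\ \mathcal S\,+:\!v^\dagger\psi(y)\,\bar\psi(x)u\!:\ =\ v^\dagger\psi(y)\,\bar\psi(x)u .$$

This completes the proof of the theorem.

The same strings work for massive fermions. Replace $S$ by any propagator $S'$ which is smooth off the diagonal and locally obeys $|S'(q,q')-S(q-q')|\le C|q-q'|^{2-d}$. The massive propagator is an example. In even dimensions the string couples to one chirality, and $S'$ is the corresponding block of the Dirac propagator.

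Only the restriction of $R$ to $I\times I$ enters $T$. By Schur's test it changes by a compact operator of norm at most

$$C\delta\int_{|s|<C/\delta}ds\int_{|z|<C}\frac{d^nz}{(s^2+z^2)^{(n-1)/2}}\le C\nu(\delta)=o(\ell).$$

Such a change does not affect Steps 2 to 4, or the commutator bound in Step 5. Between separated points the kernel is now $\delta^{n-1}S'$. So (2.5) holds with $\mathcal S=v^\dagger S'(y,x)u$, provided this number is nonzero.

### 2.4 What Is Necessary

*The string cannot be removed.* Suppose that a family of gauge fields avoids a fixed neighborhood of a closed surface which encloses $x$ but not $y$. Let $\theta$ equal $1$ inside and $0$ outside, varying only in this neighborhood. In the presence of $E[A]$ the propagator is $S-STS$. Up to sign, the flux of the current through the surface is

$$Q=\mathrm{tr}\,\big([D,\theta]\,STS\big)=\mathrm{tr}\,\big(T[\theta,S]\big).$$

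For the right side of (2.9), $Q=\theta(y)-\theta(x)=-1$. For the gauge field, $Q=\mathrm{tr}\,Y^{-1}[\theta,Y]$, where $Y=1+VS$ acts on the support of $A$. There $\theta$ is a projection. The diagonal blocks of $Y$ have index zero and the others are trace class. So $Y=Y_0+Y_1$, where $Y_0$ is invertible and commutes with $\theta$, and $Y_1$ is trace class. Then

$$Q=\frac{d}{da}\ln\det\big(1+Y_0^{-1}e^{a\theta}Y_1e^{-a\theta}\big)\Big|_{a=0}=0,$$

because the determinant is invariant under similarity. Thus the propagator cannot converge uniformly near the surface to the one required by (1.2). The limiting support must meet every surface separating $x$ from $y$, as a line does.

*In odd dimensions the gauge field cannot be real.* For even $n$ there is a hermitian $\beta$ with $\beta^2=1$ which anticommutes with the $\alpha_i$. For real $A$, both $\beta D$ and $\beta V$ are antihermitian, and hence so is the kernel $STS\beta$. The limit required by (1.2) is $S(q-x)uv^\dagger S(y-q')\beta/\mathcal S$. As a function of $q$ this is singular at $x$, while its adjoint is singular at $y$. By analyticity it is not antihermitian on any open set.

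*Unit topological charge is not the criterion.* In four dimensions the field (2.7) satisfies $\big|\int\Omega e\cdot\nabla\times(\Omega e)\big|=4\pi^2$. If the amplitude rises to $t$, then for large $L$ the two halves of the string carry $\frac1{8\pi^2}\int F\wedge F=\pm t^2/2$. The crossing occurs at $t=3/2$, where this is $9/8$. Unit charge corresponds to $t=\sqrt2$, and then there is no crossing. In that case Steps 1 and 2 hold with $\Delta=1$, so $M^{-1}$ is bounded and $E[A_\delta]\to1$. We have replaced the singular instanton of [2] by a different gauge field, and have not proved the formula written there.

## 3. Conformally Invariant Speculations

In [2] the construction of charged fields from neutral ones was attributed to the anomaly. In odd dimensions the current has no such anomaly, and the construction still works. What it uses is a string that can bind a charge and is invisible from far away.

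Strong electrostatic lines bind charge in interacting conformal field theories as well [14]. Suppose that such a line is trivial at long distances, and that its ground state charge changes by $q$ at an isolated point. It is natural to guess that the thin string limit puts the lightest allowed operator of charge $q$ at that point. We have no proof of this. The reduction (2.1) to a one particle problem is special to free fields. Our results also do not bear on the decomposition of the stress tensor conjectured in [2].

## 4. Applications?

The first application is the one intended in [2], to nonabelian current algebra. With $N_f$ flavors, a nonzero Green function contains equally many $\psi^a$ and $\bar\psi^a$ for each flavor $a$. Join them in pairs by strings coupled to the Cartan current $J^a$. For $d\ge3$ and generic points, the strings are disjoint. By (2.22), the Green function is a finite linear combination of limits of normalized expectation values of exponentials of Cartan currents. The point split currents $\bar\psi^a(x)\sigma^\mu\psi^b(y)$ with $a\neq b$ are regular as $y\to x$. So all Green functions of the $U(N_f)$ currents at separated points follow from the generating functional of the Cartan currents.

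One can also give each field its own string, running out to a distance of order $\Lambda$. In the determinant (2.22), every entry involving a far end is then $O(\Lambda^{-n})$. Scale the far ends from a fixed configuration whose Green function is nonzero, and divide by that Green function. The Schur complement formula leaves the Green function of the near ends, up to $O(\Lambda^{-n})$. The far ends thus do the work of the operators $c_n$ of [2], but they are themselves produced by the currents.

Whether these formulae help to solve interacting models remains open. Above two dimensions the currents are not Gaussian, and their generating functional is no simpler than the fermion theory.

## References

[1] S. Coleman, *Phys. Rev.* **D11** (1975) 2088; S. Mandelstam, *Phys. Rev.* **D11** (1975) 3026; I. Frenkel, V. Kac, *Invent. Math.* **62** (1980) 23; G. Segal, *Comm. Math. Phys.* **80** (1981) 301; A. Carey, S. Ruijsenaars, *Acta Appl. Math.* **10** (1987) 1.

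[2] T. Banks, *Vertex Operators in 2K Dimensions*, hep-th/9503145.

[3] C. Copetti, arXiv:2605.16482; S. Zhong, arXiv:2612.19269.

[4] S. Ruijsenaars, *Comm. Math. Phys.* **124** (1989) 553.

[5] J. Langerholc, B. Schroer, *Comm. Math. Phys.* **4** (1967) 123.

[6] A. Luther, *Phys. Rev.* **B19** (1979) 320; E. Marino, *Phys. Lett.* **B263** (1991) 63; A. Houghton, J. Marston, cond-mat/9210007; C. Burgess, C. Lütken, F. Quevedo, *Phys. Lett.* **B336** (1994) 18; Y.-A. Chen, A. Kapustin, Đ. Radičević, *Ann. Phys.* **393** (2018) 234.

[7] G. 't Hooft, *Phys. Rev.* **D14** (1976) 3432; M. Atiyah, V. Patodi, I. Singer, *Math. Proc. Camb. Phil. Soc.* **79** (1976) 71; C. Callan, R. Dashen, D. Gross, *Phys. Rev.* **D17** (1978) 2717.

[8] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, Springer (1988).

[9] J. Sjöstrand, M. Zworski, *Ann. Inst. Fourier* **57** (2007) 2095.

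[10] N. Hitchin, *Adv. Math.* **14** (1974) 1; R. Camporesi, A. Higuchi, *J. Geom. Phys.* **20** (1996) 1.

[11] T. Kato, *Perturbation Theory for Linear Operators*, Springer (1966).

[12] M. Loss, H.-T. Yau, *Comm. Math. Phys.* **104** (1986) 283; G. Dunne, H. Min, *Phys. Rev.* **D78** (2008) 067701; R. Frank, M. Loss, arXiv:2201.03610.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS (2005).

[14] O. Aharony, G. Cuomo, Z. Komargodski, M. Mezei, A. Raviv-Moshe, *Phys. Rev. Lett.* **130** (2023) 151601.
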